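\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tr}{\mathbf{t}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{\textsc{Parking on arbitrary supercritical\\ Bienaym\'e--Galton--Watson trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cars arrive at random on the vertices of a supercritical Bienaym\'e--Galton--Watson tree and drive towards the root until they find a free vertex. We give an explicit necessary and sufficient condition for the number of cars leaving the tree to be finite. It holds for every offspring law and every arrival law, with no moment or regularity assumption, and the arrivals at a vertex may depend on its degree. Such a criterion was known for the binary tree and for geometric offspring laws. We deduce exact thresholds on $d$-ary and Poisson trees. We also compute the law of the flux in the subcritical phase and describe the critical regime.
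\end{abstract}

\section{Introduction}

Parking was introduced on a line by Konheim \& Weiss \cite{KW} and on rooted trees by Lackner \& Panholzer \cite{LP}. On \emph{critical} Bienaym\'e--Galton--Watson trees its phase transition is well understood: the threshold depends only on first and second moments \cite{GP,CH}, even when the arrivals depend on the degrees \cite{Co}.

On \emph{supercritical} trees, Goldschmidt \& Przykucki \cite{GP} showed that there is a transition. Bahl, Barnet \& Junge \cite{BBJ} asked for its location, on $d$-ary trees and in general. Two cases have been solved. Aldous, Contat, Curien \& H\'enard \cite{ACCH} treated the binary tree, under a regularity assumption $(\star)$ on the arrival law. Chen \& Contat \cite{CC} treated geometric offspring laws, using the enumeration in \cite{Ch}; their theorem has a similar assumption, and they indicate how to modify it when that assumption fails. In both cases the generating function of the flux solves a quadratic equation. The present paper settles the general case.

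\paragraph{The model.} Let $(N,A)$ be a pair of non-negative integer random variables, \emph{not necessarily independent}. Attach i.i.d.\ copies $(N_u,A_u)$ to the vertices of a tree grown from a root $\varnothing$: the vertex $u$ has $N_u$ children and receives $A_u$ cars. Every vertex has room for one car. Each car takes the first free vertex on the path from its arrival vertex to the root, and leaves the tree if there is none. Our only assumptions are
\[ m:=\E[N]\in(1,\infty] \qquad\text{and}\qquad \P(A\geq 2)>0 .\]
The second one excludes the case where no car moves. Let $X$ be the number of cars that visit the root and $Z=(X-1)_+$ the outgoing \emph{flux}. By Lemma~\ref{lem:rough} below, either $Z<\infty$ almost surely (the \textbf{subcritical} regime), or $Z=\infty$ almost surely on the event that the tree is infinite (the \textbf{supercritical} regime). Set
\[ K(y,w)=\E\big[y^Aw^N\big],\qquad G(y)=K(y,1),\qquad \Phi(w)=K(1,w).\]
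Subscripts denote partial derivatives, taken term by term, with values in $[0,\infty]$. We call $(y,w)\in(1,\infty)^2$ \textbf{admissible} if $K(y,w)<\infty$ and
\begin{equation}\label{eq:adm}
K_w(y,w)\leq y \qquad\text{and}\qquad K(y,w)-(y-1)K_y(y,w)\geq w .
\end{equation}

\begin{theorem}[The phase diagram]\label{thm:main}
The parking process is subcritical if and only if there is an admissible pair. In particular, on the $d$-ary tree with $d\geq2$, it is subcritical if and only if
\begin{equation}\label{eq:dary}
(t-d)\,G(t)\geq t(t-1)\,G'(t)\qquad\text{for some } t>1 \text{ with } G(t)<\infty .
\end{equation}
\end{theorem}

When the arrivals are independent of the tree, \eqref{eq:adm} reads
\begin{equation}\label{eq:indep}
G(y)\Phi'(w)\leq y\qquad\text{and}\qquad \big(G(y)-(y-1)G'(y)\big)\Phi(w)\geq w .
\end{equation}
For $d=2$, the inequality in \eqref{eq:dary} is the one that \cite[Theorem 1]{ACCH} tests at a particular point $t_c$, whose existence is assumption $(\star)$. That assumption is no longer needed.

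Here are some applications, computed in Section~\ref{sec:ex}. The arrivals are independent of the tree and have mean $\alpha$. Where a value $\alpha_c$ is given, the process is subcritical exactly when $\alpha\leq\alpha_c$.
\begin{itemize}
\item \textit{$d$-ary tree, $0$ or $2$ cars per vertex.} With $t_d=\frac12\big(d+1+\sqrt{(d-1)(5d-1)}\big)$,
\[ \alpha_c=\frac{2(t_d-d)}{t_d-d+t_d^2(t_d+d-2)}\ \underset{d\to\infty}{\sim}\ \frac{5\sqrt5-11}{d^2}.\]
This is the formula requested in \cite{BBJ}, where the bounds $\frac1{2e^2}\leq d^2\alpha_c\leq 2$ were proved.
\item \textit{$d$-ary tree, Poisson arrivals.} We have $\alpha_c=(\sqrt d-\sqrt{d-1})^2$.
\item \textit{$d$-ary tree, geometric arrivals.} We have $\alpha_c=\big(3d-2+2\sqrt{2d(d-1)}\big)^{-1}$.
\item \textit{Poisson tree of mean $m$, Poisson arrivals.} The process is subcritical if and only if
\[ \alpha<\frac12\qquad\text{and}\qquad m-\log m\leq 1-\alpha+\frac1{4\alpha}+\log(2\alpha).\]
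\end{itemize}
For $d=2$ we recover the values $1/14$, $3-2\sqrt2$ and $1/8$ of \cite{ACCH}. As $m\downarrow1$, the last threshold tends to the value $1/2$ of \cite{LP,GP}.

\paragraph{Inside the subcritical phase.} Write $p_\circ=\P(X=0)$ and $W(y)=\E[y^Z]$. Let $\C$ be the cluster of occupied vertices containing the root, with $|\C|=0$ if the root is free.

\begin{theorem}[Subcritical computations]\label{thm:sub}
In the subcritical regime, there is an admissible pair $(y_\circ,w_\circ)$ that is coordinatewise at most every admissible pair. It satisfies \eqref{eq:adm} with two equalities, and
\[ p_\circ=w_\circ-K_y(y_\circ,w_\circ),\qquad W(y_\circ)=w_\circ,\qquad \E|\C|=\frac{K(y_\circ,w_\circ)-1}{m-1}<\infty .\]
For $0<y\leq y_\circ$, the value $W(y)$ is the largest solution $w$ of $yw=K(y,w)+(y-1)p_\circ$.
\end{theorem}

\paragraph{At the threshold.} We call a subcritical model \textbf{critical} if, for every $\varepsilon>0$, adding a car to each vertex independently with probability $\varepsilon$ makes it supercritical. We call it \textbf{generic} if $K$ is finite in a neighbourhood of $(y_\circ,w_\circ)$. Put
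\[\rho=K_{yw}+\sqrt{K_{yy}K_{ww}} .\]

\begin{theorem}[Criticality]\label{thm:crit}
For a subcritical model, the following are equivalent:
\begin{enumerate}
\item[(i)] the model is critical;
\item[(ii)] there is exactly one admissible pair;
\item[(iii)] $\E[x^{|\C|}]=\infty$ for every $x>1$.
\end{enumerate}
If the model is critical and generic, then $\rho(y_\circ,w_\circ)=1$ and
\[ \P(|\C|>n)\underset{n\to\infty}{\sim}\frac1{3(m-1)}\sqrt{\frac{2(\partial K)^3}{\pi\,\partial^3K}}\ n^{-3/2}.\]
Here $\partial$ is the derivative along the fixed vector $(\sqrt{K_{ww}},\sqrt{K_{yy}})$, and all functions are evaluated at $(y_\circ,w_\circ)$.
\end{theorem}

The discontinuity observed in \cite{BBJ,ACCH} is therefore general: the flux has an exponential moment even at criticality. Section~\ref{sec:comments} shows that the offspring law alone can destroy the exponent $3/2$, which answers a question of \cite[Section 6.2]{ACCH}.

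\paragraph{Fully parked trees and the method.} We take from \cite{ACCH,CC} the decomposition into fully parked trees, and the idea of building a stationary flux from their generating function. This function solves a catalytic equation, to which we apply the method of Bousquet-M\'elou \& Jehanne \cite{BMJ}. Drmota, Noy \& Yu \cite{DNY} observed that for equations of order one this method yields a system with positive coefficients; see \cite{DS} for a bijective explanation. The associated exponent is known to be universal for polynomial equations \cite{DNY,CoCu}.

Two arguments are new, and they replace the explicit solutions and singularity computations of \cite{ACCH,CC}. For sufficiency, we view an admissible pair as a supersolution of the positive system, and use convexity to show that it leads to a flux of total mass one (Proposition~\ref{prop:key}). For necessity, we linearise the recursion around the law of $Z$ and show that this linearisation cannot be expanding (Proposition~\ref{prop:stab}). In the latter step a boundary term is removed by differentiation, a device used for the Derrida--Retaux recursion in \cite{CEGM}.

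\section{Background}

Since $m>1$ we have $\P(N\geq2)>0$. Hence $K_{ww}$, like $K_{yy}$, is positive on $(0,\infty)^2$. Let $q<1$ be the extinction probability of the tree. Recall that the fixed points of $\Phi$ in $[0,1]$ are $q$ and $1$, and that $\Phi'(q)<1$.

\subsection{The flux and the two regimes}

As in \cite{ACCH}, cars are parked generation by generation. Formally, let $Z_0(u)=0$ and
\[ Z_{n+1}(u)=\Big(A_u+\sum_{i\leq N_u}Z_n(ui)-1\Big)_+ .\]
These variables increase to limits $Z(u)$. We set $X(u)=A_u+\sum_{i\leq N_u}Z(ui)$, so that $Z(u)=(X(u)-1)_+$, and we omit $u$ when it is the root. The vertex $u$ is occupied when $X(u)\geq1$. Note that $\P(Z\geq1)\geq\P(A\geq2)>0$. With $W_n(y)=\E[y^{Z_n}]$, the recursion reads
\begin{equation}\label{eq:rec}
yW_{n+1}(y)=K(y,W_n(y))+(y-1)K(0,W_n(0)).
\end{equation}
If $Z<\infty$ almost surely, then $\E[y^X]=K(y,W(y))$ and $p_\circ=K(0,W(0))$. So for all $y>0$,
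\begin{equation}\label{eq:fix}
yW(y)=K(y,W(y))+(y-1)p_\circ ,
\end{equation}
where both sides may be infinite. Versions of the next lemma appear in \cite{GP,BBJ,ACCH}.

\begin{lemma}\label{lem:rough}
\begin{enumerate}
\item[(a)] Either $Z<\infty$ a.s., or $Z=\infty$ a.s.\ on the event that the tree is infinite.
\item[(b)] If the generating function of a finite random variable $Z'$ is a fixed point of \eqref{eq:rec}, then $Z$ is stochastically dominated by $Z'$. In particular the process is subcritical.
\item[(c)] In the subcritical regime, $m$ and $\E[Z]$ are finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The flux at the root is finite if and only if the flux at each child is finite. So $\P(Z<\infty)$ is a fixed point of $\Phi$, and equals $q$ or $1$. Finite trees have finite flux, and the claim follows.

(b) The recursion preserves stochastic order and $Z_0=0$. Hence every $Z_n$ is dominated by $Z'$.

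(c) For $y<1$, equation \eqref{eq:fix} gives $yW\leq\Phi(W)$, that is,
\[\frac{1-\Phi(W)}{1-W}-y\leq\frac{1-y}{1-W}.\]
Letting $y\uparrow1$ we get $0<m-1\leq1/\E[Z]<\infty$.
\end{proof}

\subsection{Stability of a finite flux}

For power series, write $a\preceq b$ for coefficientwise inequality and $\Delta a(y)=(a(y)-a(0))/y$.

\begin{lemma}\label{lem:growth}
Let $\kappa\succeq0$ be a polynomial of degree at least $2$ with $\kappa(y)>y$ for all $y\geq1$. Let $d_0\succeq0$ be a non-zero polynomial, and set $d_{n+1}=\Delta(\kappa d_n)$. Then the sequence $(d_n(1))$ is unbounded.
\end{lemma}

\begin{proof}
The function $g(y)=\kappa(y)/y$ tends to infinity with $y$. It thus attains its minimum $\gamma>1$ over $[1,\infty)$ at some point $t$. We have $g'(t)\geq0$, with equality if $t>1$.

The polynomials $e_n=yd_n$ have non-negative coefficients, and $e_{n+1}=ge_n-\kappa(0)d_n(0)$. Differentiating at $t$ gives $e'_{n+1}(t)\geq\gamma e_n'(t)$. Since $e_0'(t)>0$ and $e_n$ has degree $O(n)$, there is $c>0$ such that
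\[ e_n(t)\geq c\,\gamma^n/(n+1).\]
This concludes the proof if $t=1$. If $t>1$, take $\theta\in(0,1)$ and $s=t^{1/(1-\theta)}$. By H\"older's inequality,
\[ e_n(t)\leq e_n(1)^\theta e_n(s)^{1-\theta}\leq e_n(1)^\theta\big(g(s)^ne_0(s)\big)^{1-\theta}.\]
If $e_n(1)=d_n(1)$ were bounded, we would get $\log\gamma\leq(1-\theta)\log g(s)$. But $g'(t)=0$, so $\log g(s)=\log\gamma+O(\theta^2)$. This is a contradiction for small $\theta$.
\end{proof}

\begin{proposition}\label{prop:stab}
In the subcritical regime, the series $k(y)=K_w(y,W(y))$ satisfies $k(y)\leq y$ for some $y>1$.
\end{proposition}

\begin{proof}
We have $k(y)=\E[Ny^AW(y)^{N-1}]$ and $k(1)=m\in(1,\infty)$.

\emph{Case 1: $k$ has a term of degree at least $2$.} Suppose that $k(y)>y$ for all $y\geq1$. Let $\kappa_j$ be $1-1/j$ times the truncation of $k$ at degree $j$. The sets $\{y\geq1:\kappa_j(y)\leq y\}$ decrease with $j$, are compact for large $j$, and have empty intersection. So we can choose $\kappa=\kappa_j$ satisfying the assumptions of Lemma~\ref{lem:growth}.

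Consider the series
\[ D_n=\frac{W-W_n}{y-1}=\sum_{i\geq0}\big(\P(Z>i)-\P(Z_n>i)\big)y^i,\qquad k_n=\E\Big[y^A\sum_{i=0}^{N-1}W^iW_n^{N-1-i}\Big].\]
They have non-negative coefficients, and $D_n(1)\leq\E[Z]<\infty$ by Lemma~\ref{lem:rough}(c). Moreover $K(y,W)-K(y,W_n)=k_n\,(W-W_n)$. Subtracting \eqref{eq:rec} from \eqref{eq:fix} and dividing by $y-1$ shows that $yD_{n+1}-k_nD_n$ is constant. Therefore
\[ D_{n+1}=\Delta(k_nD_n).\]
The series $k_n\succeq\E[y^AW^{N-1}\mathbf 1_{N\geq2}]$ is not constant and $D_0\neq0$, so $D_n\neq0$ for all $n$.

The coefficients of $W_n$ converge to those of $W$. By Fatou's lemma and the factor $1-1/j$, there is $n_0$ such that $k_n\succeq\kappa$ for all $n\geq n_0$. Let $d_0$ be a non-zero monomial of $D_{n_0}$ and $d_{n+1}=\Delta(\kappa d_n)$. By induction $d_n\preceq D_{n_0+n}$. So $d_n(1)\leq\E[Z]$ for all $n$, contradicting Lemma~\ref{lem:growth}.

\emph{Case 2: $k$ has degree at most $1$.} Since $W$ is not constant and $\P(N\geq2)>0$, this forces $Z\leq1$, $N\leq2$, $A=0$ on $\{N=2\}$, and $A\leq1$ on $\{N=1\}$. A vertex can then have flux $1$ only if all its children have flux $1$. Thus $\P(Z_{n+1}=1)\leq\Phi(\P(Z_n=1))$, and so $\P(Z=1)\leq q$. The slope of $k$ is
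\[\P(N=A=1)+2\,\P(N=2)\,\P(Z=1)\leq\Phi'(q)<1 ,\]
and $k(y)\leq y$ for large $y$.
\end{proof}

\section{Decomposition along fully parked trees}

A \emph{fully parked tree} is a finite set $\tr$ of words on $\{1,2,\dots\}$, containing $\varnothing$ and closed under taking prefixes, with labels $(n_u,a_u)_{u\in\tr}$ satisfying two conditions. First, $i\leq n_u$ whenever $ui\in\tr$. Second, parking the cars $(a_u)$ on $\tr$ alone fills every vertex. The \emph{buds} of $\tr$ are the words $ui\notin\tr$ with $u\in\tr$ and $i\leq n_u$. As suggested in \cite[Section 6.2]{ACCH}, we count them with an extra variable:
\[ F(x,y,p)=\sum_{\tr}x^{|\tr|}\,y^{\mathrm{flux}(\tr)}\,p^{\#\mathrm{buds}(\tr)}\prod_{u\in\tr}\P(N=n_u,A=a_u).\]
Each coefficient of this formal series is a finite sum.

The cluster $\C$, with its labels, equals $\tr$ exactly when the labels agree on $\tr$ and $X(u)=0$ at every bud $u$. The subtrees above the buds are independent of one another and of these labels. Hence
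\begin{equation}\label{eq:cluster}
\E\big[x^{|\C|}y^Z\mathbf 1_{|\C|<\infty}\big]=p_\circ+F(x,y,p_\circ).
\end{equation}

In a fully parked tree, each child of the root is either a bud or the root of a fully parked tree, and at least one car must visit the root. This gives the catalytic equation
\begin{equation}\label{eq:tutte}
yF+S=xK(y,p+F),\qquad\text{where}\quad S(x,p)=xK\big(0,p+F(x,0,p)\big).
\end{equation}

All our series have non-negative coefficients. We evaluate them at non-negative reals, with values in $[0,\infty]$ and the convention $0\cdot\infty=0$. By Tonelli's theorem, identities involving only sums, products and compositions remain true after evaluation. Let
\[ h(p)=p+F(1,1,p).\]

\begin{proposition}\label{prop:mass}
Suppose that $1\leq h(p)<\infty$ for some $p\geq0$. Then the process is subcritical, $p_\circ\leq p$, the cluster $\C$ is a.s.\ finite, and $S(1,p_\circ)=p_\circ$.
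\end{proposition}

\begin{proof}
The function $h$ is continuous and strictly increasing on $[0,p]$. Also $h(0)\leq1$, since it is the probability that the whole tree is finite and fully parked. So $h(p')=1$ for some $p'\in[0,p]$, and $V(y)=p'+F(1,y,p')$ is a probability generating function.

Equation \eqref{eq:tutte} at $x=y=1$ gives $S(1,p')=p'$, that is, $K(0,V(0))=p'$. At $x=1$ it then becomes $yV=K(y,V)+(y-1)K(0,V(0))$. By Lemma~\ref{lem:rough}(b) the process is subcritical and $W(0)\geq V(0)$. It follows that $p_\circ=K(0,W(0))\geq p'$.

On the other hand, \eqref{eq:cluster} gives $h(p_\circ)=\P(|\C|<\infty)\leq1=h(p')$, so $p_\circ\leq p'$. Thus $p_\circ=p'$ and $\P(|\C|<\infty)=1$.
\end{proof}

\section{Enumeration through a positive system}

\subsection{The kernel method}

Let $Y(x,p)$ be the unique formal series divisible by $x$ such that $Y=xK_w(Y,p+F(x,Y,p))$, and put $U=F(x,Y,p)$. The series $Y$ is the coefficientwise increasing limit of the iterates of its equation started from $0$. In particular $Y$ and $U$ have non-negative coefficients.

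\begin{lemma}\label{lem:kernel}
We have
\begin{equation}\label{eq:sys}
Y=xK_w(Y,p+U),\qquad U=xK_y(Y,p+U),\qquad S+YU=xK(Y,p+U),
\end{equation}
as well as $\partial_xS=K(Y,p+U)$ and $\partial_pS=Y$. Moreover, for real $x,p,y,u\geq0$:
\begin{enumerate}
\item[(a)] if $xK_w(y,p+u)\leq y$ and $xK_y(y,p+u)\leq u$, then $Y(x,p)\leq y$ and $U(x,p)\leq u$;
\item[(b)] if $xK_w(y,p+F(x,y,p))\leq y$, then $Y(x,p)\leq y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:tutte} in $y$ gives
\begin{equation}\label{eq:diff}
F+yF_y=xK_y(y,p+F)+xK_w(y,p+F)\,F_y .
\end{equation}
Substituting $y=Y$ in \eqref{eq:diff} and \eqref{eq:tutte} yields \eqref{eq:sys}. When we differentiate $S=xK(Y,p+U)-YU$, the terms containing derivatives of $Y$ and $U$ cancel by \eqref{eq:sys}. This gives the two partial derivatives of $S$.

The first two equations of \eqref{eq:sys} have a unique formal solution, which is the increasing limit of their iterates started from $(0,0)$. Under the assumption of (a), the values of these iterates stay below $(y,u)$ by induction. Monotone convergence then proves (a). The same argument, applied to the equation defining $Y$, proves (b).
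\end{proof}

\subsection{From an admissible pair to mass one}

\begin{lemma}\label{lem:sign}
If $(y,w)$ is admissible, then $p:=w-K_y(y,w)$ is non-negative.
\end{lemma}

\begin{proof}
By \eqref{eq:adm}, the numbers $K,K_y,K_w$ are finite at $(y,w)$, and
\[ K-yw\geq-(y-1)p,\qquad K-yK_y\geq p,\qquad K-wK_w\geq-(y-1)p .\]
Multiply the inequality $y^{1-A}w^{1-N}\geq1+(1-A)\log y+(1-N)\log w$ by $y^Aw^N$ and take expectations. We obtain
\[ 0\geq(K-yw)+(K-yK_y)\log y+(K-wK_w)\log w\geq-p\,\big(y-1-\log y+(y-1)\log w\big).\]
The last bracket is positive, so $p\geq0$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $(y_0,w_0)$ be admissible and let $p=w_0-K_y(y_0,w_0)$. Then
\[ 1<Y(1,p)\leq y_0,\qquad p+U(1,p)\leq w_0,\qquad 1\leq h(p)<\infty .\]
\end{proposition}

\begin{proof}
Put $y_1=Y(1,p)$ and $w_1=p+U(1,p)$. Lemma~\ref{lem:kernel}(a), with $u=w_0-p$, gives $y_1\leq y_0$ and $w_1\leq w_0$. Define
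\[ f(y,w)=K(y,w)-y(w-p),\]
a $C^1$ function on $[0,y_0]\times[0,w_0]$. We construct a path from $(y_0,w_0)$ to the axis $\{y=0\}$ along which
\begin{equation}\label{eq:path}
K_y(y,w)\leq w-p\qquad\text{and}\qquad f(y,w)\geq p .
\end{equation}

\emph{A segment.} Let $\sigma$ be the segment from $(y_1,w_1)$ to $(y_0,w_0)$. Both coordinates are non-decreasing along $\sigma$, so $K_y$ and $K_w$ are convex along $\sigma$. The inequalities
\[ K_y\leq w-p\qquad\text{and}\qquad K_w\leq y\]
hold at both ends, hence on all of $\sigma$. They say that $f_y\leq0$ and $f_w\leq0$, so $f$ is non-increasing along $\sigma$. By \eqref{eq:adm}, we have $f(y_0,w_0)=K(y_0,w_0)-y_0K_y(y_0,w_0)\geq p$. Thus \eqref{eq:path} holds on $\sigma$. In particular $S(1,p)=f(y_1,w_1)\geq p$.

\emph{A graph.} The function $V(y)=p+F(1,y,p)$ is continuous and non-decreasing on $[0,y_1]$, with $V(y_1)=w_1$. By \eqref{eq:tutte}, we have $f(y,V(y))=S(1,p)\geq p$. For $y<y_1$, Lemma~\ref{lem:kernel}(b) gives $K_w(y,V(y))>y$. So, by \eqref{eq:diff},
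\[ V-p-K_y(y,V)=\big(K_w(y,V)-y\big)V'\geq0 .\]
Thus \eqref{eq:path} holds on the graph of $V$ too.

\emph{Conclusion.} No point $(y,1)$ with $y>1$ satisfies \eqref{eq:path}. Indeed, at such a point we would have
\[ G(y)-G(1)\geq(y-1)(1-p)\geq(y-1)G'(y),\]
which contradicts the strict convexity of $G$.

Now start from $(y_0,w_0)$, go down $\sigma$, and continue down the graph of $V$. By the previous remark, the second coordinate stays above $1$ as long as the first does. So the path first meets the line $\{y=1\}$ at a point $(1,w)$ with $w\geq1$. There $K_w(1,w)\geq m>1$, so this point is not on $\sigma$. Therefore $y_1>1$ and $h(p)=V(1)=w\in[1,\infty)$.
\end{proof}

\section{Consequences for the parking process}

\subsection{Theorem \ref{thm:main}: the criterion}

If an admissible pair exists, Propositions~\ref{prop:key} and~\ref{prop:mass} show that the process is subcritical.

Conversely, suppose that the process is subcritical. By Proposition~\ref{prop:stab}, and since $k(1)=m>1$, there is a smallest $t>1$ with $k(t)\leq t$. As $k(t)\geq\P(N\geq2)W(t)$, the number $w=W(t)$ lies in $(1,\infty)$. By \eqref{eq:fix},
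\[ K(t,w)=tw-(t-1)p_\circ<\infty .\]
Differentiating \eqref{eq:fix} on $(1,t)$ gives
\[ W-p_\circ-K_y(y,W)=(k(y)-y)W'\geq0 .\]
Letting $y\uparrow t$, we get $K_y(t,w)\leq w-p_\circ$. Hence $K(t,w)-(t-1)K_y(t,w)\geq w$. Since $K_w(t,w)=k(t)\leq t$, the pair $(t,w)$ is admissible.

On the $d$-ary tree $K(y,w)=G(y)w^d$, and \eqref{eq:adm} at $(t,w)$ becomes
\[ w^{d-1}\leq\frac t{dG(t)}\qquad\text{and}\qquad w^{d-1}\big(G(t)-(t-1)G'(t)\big)\geq1 .\]
The second inequality forces $w>1$, because $G(t)-(t-1)G'(t)<G(1)=1$. So a suitable $w$ exists if and only if $t\big(G(t)-(t-1)G'(t)\big)\geq dG(t)$, which is \eqref{eq:dary}. \qed

\subsection{Theorem \ref{thm:sub}: the subcritical phase}

Let $(y_0,w_0)$ be any admissible pair. Propositions~\ref{prop:key} and~\ref{prop:mass} give
\begin{equation}\label{eq:pmin}
p_\circ\leq p:=w_0-K_y(y_0,w_0).
\end{equation}
They also show that $\C$ is a.s.\ finite, so $W(y)=p_\circ+F(1,y,p_\circ)$ by \eqref{eq:cluster}. Define
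\[ y_\circ=Y(1,p_\circ)\leq y_0,\qquad w_\circ=p_\circ+U(1,p_\circ)=W(y_\circ)\leq w_0 .\]

For $p'\in[p_\circ,p]$ we cannot have $Y(1,p')=1$, since this would give $1=K_w(1,h(p'))\geq m$. The function $Y(1,\cdot)$ is continuous on this interval and $Y(1,p)>1$. Hence $y_\circ>1$, and so $w_\circ>1$. By \eqref{eq:sys} and $S(1,p_\circ)=p_\circ$, at the point $(y_\circ,w_\circ)$ we have
\[ K_w=y_\circ,\qquad K_y=w_\circ-p_\circ,\qquad K=p_\circ+y_\circ(w_\circ-p_\circ).\]
So this pair satisfies \eqref{eq:adm} with two equalities, and it lies below every admissible pair.

Fix $0<y\leq y_\circ$. The strictly convex function $w\mapsto K(y,w)-yw+(y-1)p_\circ$ vanishes at $W(y)$. Its derivative there is non-negative, by Lemma~\ref{lem:kernel}(b) if $y<y_\circ$ and by the last display if $y=y_\circ$. So $W(y)$ is its largest zero.

From now on $Y$, $U$ and $S$ are evaluated at $(x,p_\circ)$, unless stated otherwise. By \eqref{eq:cluster} and \eqref{eq:tutte}, the function $H(x)=\E[x^{|\C|}]=p_\circ+F(x,1,p_\circ)$ satisfies
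\begin{equation}\label{eq:H}
H-p_\circ+S=x\Phi(H).
\end{equation}
Differentiating for $x<1$ and using Lemma~\ref{lem:kernel}, we get
\begin{equation}\label{eq:Hprime}
\big(x\Phi'(H)-1\big)H'=K(Y,p_\circ+U)-\Phi(H).
\end{equation}
Letting $x\uparrow1$ gives the formula for $\E|\C|$. \qed

\subsection{Theorem \ref{thm:crit}: the critical regime}

We begin with a degenerate case:
\begin{equation}\label{eq:quad}
\text{if } A+N\leq2 \text{ a.s., then } \rho<1 .
\end{equation}
Indeed, in this case $\rho=\P(A=N=1)+2\sqrt{\P(A=2)\P(N=2)}\leq1$. Equality requires $\P(A=2)=\P(N=2)$ and $A+N=2$ a.s., which would give $m=1$.

Call an admissible pair \emph{strict} if both inequalities in \eqref{eq:adm} are strict. We show that each of (i), (ii) and (iii) fails exactly when a strict pair exists.

\paragraph{Step 1: (i) fails if and only if there is a strict pair.} Adding a car with probability $\varepsilon$ multiplies $K$ by $1+\varepsilon(y-1)$. This turns \eqref{eq:adm} into
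\[ (1+\varepsilon(y-1))K_w\leq y,\qquad K-(y-1)K_y-\varepsilon(y-1)^2K_y\geq w .\]
These inequalities hold for some $\varepsilon>0$ if and only if $(y,w)$ is strict. We conclude by Theorem~\ref{thm:main}.

\paragraph{Step 2: if there is a strict pair, then (ii) fails.} This is clear, since $(y_\circ,w_\circ)$ is admissible and not strict.

\paragraph{Step 3: if (ii) fails, then (iii) fails.} Let $(y_0,w_0)\neq(y_\circ,w_\circ)$ be admissible. We claim that the inequality \eqref{eq:pmin} is strict.

Suppose instead that $p=p_\circ$. The segment $\sigma$ in the proof of Proposition~\ref{prop:key} then starts at $(y_\circ,w_\circ)$, where $f=p_\circ$. Since $f$ is non-increasing and at least $p_\circ$ along $\sigma$, it is constant there. So, with $(a,b)=(y_0-y_\circ,w_0-w_\circ)$, the power series
\[ s\mapsto K(y_\circ+sa,w_\circ+sb)-(y_\circ+sa)(w_\circ-p_\circ+sb)\]
is constant. Its coefficient of $s^2$ vanishes, which forces $ab>0$. Its coefficient of $s^3$ vanishes, which then forces $A+N\leq2$ a.s. On $\sigma$ we have $af_y+bf_w=0$ with $f_y,f_w\leq0$, so $f_y=f_w=0$. Differentiating these two identities along $\sigma$ gives
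\[ aK_{yy}=b(1-K_{yw}),\qquad bK_{ww}=a(1-K_{yw}).\]
Hence $\rho=1$, contradicting \eqref{eq:quad}. This proves the claim.

For $w$ slightly less than $w_0$ we now have $K_w(y_0,w)<y_0$ and $K_y(y_0,w)<w-p_\circ$. By Lemma~\ref{lem:kernel}(a), $Y$ and $U$ are finite at some $x>1$. At this point $Y\geq y_\circ>1$, so $H(x)\leq p_\circ+U<\infty$.

\paragraph{Step 4: if (iii) fails, then there is a strict pair.} Choose $x_1>1$ with $H(x_1)<w_\circ$. By \eqref{eq:H}, $S$ is finite at $x_1$. So $\partial_xS=K(Y,p_\circ+U)$ is finite for $x<x_1$, and $Y$ and $U$ are analytic at $x=1$. For $x\in(1,x_1)$, the pair $(y,w)=(Y,p_\circ+U)$ satisfies, by \eqref{eq:sys},
\[ K_w=\frac yx<y,\qquad K-(y-1)K_y-w=\frac{S+U}x-p_\circ-U .\]
The last expression vanishes at $x=1$, where its derivative is
\[K(y_\circ,w_\circ)-w_\circ=(y_\circ-1)K_y(y_\circ,w_\circ)>0 .\]
So the pair is strict for $x$ slightly larger than $1$. The equivalences are proved.

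\paragraph{Step 5: the generic critical case.} Write $v(x)=(Y,U)$ and $\Psi(y,u)=(K_w,K_y)(y,p_\circ+u)$, so that $v=x\Psi(v)$. The Jacobian matrix of $\Psi$ is
\[ J=\begin{pmatrix}K_{yw}&K_{ww}\\K_{yy}&K_{yw}\end{pmatrix}.\]
Its Perron eigenvalue is $\rho$, with right eigenvector $r=(\sqrt{K_{ww}},\sqrt{K_{yy}})$ and left eigenvector $\ell=(\sqrt{K_{yy}},\sqrt{K_{ww}})$. For $0<x<1$ we have $v'=\Psi(v)+xJv'$, and therefore
\begin{equation}\label{eq:perron}
(1-x\rho)\ \ell\cdot v'=\ell\cdot\Psi(v).
\end{equation}
For $x$ close to $1$ the right-hand side is positive, so $\rho(y_\circ,w_\circ)\leq1$. From now on $J$, $\rho$, $r$, $\ell$ and the derivatives of $K$ are taken at $(y_\circ,w_\circ)$.

If $\rho<1$, genericity gives $\Psi(v(1)+sr)<v(1)+sr$ in both coordinates for small $s>0$. Lemma~\ref{lem:kernel}(a) then contradicts (iii), as at the end of Step~3. So $\rho=1$, and \eqref{eq:quad} shows that $\partial^3K>0$.

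Let $\varepsilon=1-x\downarrow0$ and $\delta=v(1)-v(x)$, which tends to $0$. Expanding $\Psi(v(x))=v(x)/x$ around $v(1)$ gives
\[ (I-J)\delta+\tfrac12D^2\Psi(\delta,\delta)+O(|\delta|^3)=\varepsilon\,v(1)+o(\varepsilon).\]
Multiplying by $\ell$ removes the first term and shows that $\varepsilon=O(|\delta|^2)$. Then $(I-J)\delta=O(|\delta|^2)$. As $1$ is a simple eigenvalue of $J$, we get $\delta=sr+O(s^2)$ with $s\downarrow0$. Now $\ell\cdot D^2\Psi(r,r)=\partial^3K$ and $\ell\cdot v(1)=\ell\cdot(K_w,K_y)=\partial K$. Hence $\frac12s^2\,\partial^3K\sim\varepsilon\,\partial K$, and
\[ K(y_\circ,w_\circ)-K(Y,p_\circ+U)\sim s\,\partial K\sim\sqrt{2\varepsilon(\partial K)^3/\partial^3K}.\]
In \eqref{eq:Hprime}, the terms $\Phi(H)$ and $x\Phi'(H)$ vary by $O(\varepsilon)$, because $\E|\C|<\infty$ and $\Phi$ is analytic at $1$. Therefore
\[ H'(1)-H'(x)\sim c\sqrt{1-x},\qquad\text{where}\quad c=\frac1{m-1}\sqrt{\frac{2(\partial K)^3}{\partial^3K}} .\]
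With $M_n=\E[|\C|\mathbf 1_{|\C|>n}]$, this says that $\sum_{n\geq0}M_{n+1}x^n\sim c(1-x)^{-1/2}$. The sequence $(M_n)$ is monotone, so Karamata's Tauberian theorem \cite[XIII.5, Theorem 5]{Fe} gives $M_n\sim c/\sqrt{\pi n}$. Finally, summing by parts,
\[ \P(|\C|>n)=\frac{M_n}{n+1}-\sum_{j>n}\frac{M_j}{j(j+1)}\sim\frac c{3\sqrt\pi}\,n^{-3/2}.\]
This completes the proof. \qed

\subsection{Examples}\label{sec:ex}

In this section the arrivals are independent of the tree.

\paragraph{Regular trees.} For Poisson arrivals, geometric arrivals, and arrivals in $\{0,2\}$, all of mean $\alpha$, condition \eqref{eq:dary} asks for some $t>d$ such that, respectively,
\[ \alpha\leq\frac{t-d}{t(t-1)},\qquad \alpha\leq\frac{t-d}{(t-1)(2t-d)},\qquad \frac\alpha{2-\alpha}\leq\frac{t-d}{t^2(t+d-2)} .\]
The first two maxima are attained at $t-d=\sqrt{d(d-1)}$ and $t-d=\sqrt{d(d-1)/2}$. The third is attained at the larger root $t_d$ of $t^2-(d+1)t-d(d-2)$. This gives the values stated in the introduction.

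\paragraph{Poisson trees.} Fix $y>1$ with $G(y)-(y-1)G'(y)>0$. The function $w\mapsto(G(y)-(y-1)G'(y))\Phi(w)-w$ is convex and negative at $w=1$. So in \eqref{eq:indep} we may always take the largest $w$ allowed by the first inequality.

For $K=e^{\alpha(y-1)+m(w-1)}$, this choice is $m(w-1)=\log(y/m)-\alpha(y-1)$, and we need $y>m$. The second inequality becomes
\[ y-\log y-\alpha(y-1)^2\geq m-\log m .\]
For $y>m$ this implies $w>1$, since $y-m-\log(y/m)<(y-1)\log(y/m)$. The displayed inequality fails on $[1,m]$, and its left-hand side has derivative $(y-1)(1/y-2\alpha)$. So it holds for some $y>m$ if and only if $\alpha<1/2$ and it holds at $y=1/(2\alpha)$. This is the stated condition.

\paragraph{Geometric trees.} For $\Phi(w)=(1-b)/(1-bw)$, the same choice of $w$ turns the second inequality of \eqref{eq:indep} into
\[ \sqrt{b(1-b)}\,\big((y+1)G(y)-y(y-1)G'(y)\big)\geq\sqrt{yG(y)} .\]
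After squaring, this is the inequality that \cite[Theorem 1]{CC} tests at $y=t_c$.

\paragraph{Existence of a subcritical phase.} The arrival law with generating function $1-\varepsilon+\varepsilon G$ is subcritical for some $\varepsilon>0$ if and only if $\Phi(w)<\infty$ for some $w>1$ and $G(y)<\infty$ for some $y>m$. These conditions are necessary because an admissible pair has $y\geq K_w(y,w)>m$. Conversely, choose $y>m$ with $G'(y)<\infty$, and $w>1$ with $\Phi'(w)<y$. Both inequalities in \eqref{eq:indep} are strict at $\varepsilon=0$, so they hold for small $\varepsilon$. In particular, if the offspring law has no exponential moment, every arrival law with $\P(A\geq2)>0$ is supercritical.

\section{Extensions and comments}\label{sec:comments}

\subsection{The tree can change the universality class}

If $N$ and $A$ are bounded, every critical model is generic, so $\E|\C|^2=\infty$ by Theorem~\ref{thm:crit}. This covers all $d$-ary trees with bounded arrivals. The conclusion can fail for other offspring laws.

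\begin{proposition}
There is a critical model, with arrivals in $\{0,2\}$ independent of the tree, for which $\E|\C|^2<\infty$.
\end{proposition}

\begin{proof}
Start from an offspring generating function $\Phi_0$ of degree $2$, with three positive coefficients and mean larger than $1$. Take $G(y)=1-\beta+\beta y^2$. As in the last example, there is a strict pair when $\beta>0$ is small. Let $(y,w)$ be the least admissible pair of this model. By Step~4, $v$ is analytic at $x=1$, so \eqref{eq:perron} gives $\rho(y,w)<1$.

Let $L(s)=\sum_{j\geq3}j^{-4}(s/w)^j$. Let $Q$ be the polynomial of degree at most $2$ with $Q(1)=L(1)$, $Q(w)=L(w)$ and $Q'(w)=L'(w)$. For small $\eta>0$, the series $\Phi=\Phi_0+\eta(L-Q)$ is a probability generating function with mean larger than $1$ and radius of convergence $w$. For this new offspring law, $(y,w)$ still satisfies \eqref{eq:adm} with two equalities, and still $\rho(y,w)<1$. We work with this law from now on.

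Put $p=w-K_y(y,w)$. The point $(y,w-p)$ solves the first two equations of \eqref{eq:sys} at $x=1$. So $\delta=(y,w-p)-(Y,U)(1,p)$ is non-negative by Lemma~\ref{lem:kernel}(a), and the mean value inequality gives $\delta\leq J(y,w)\delta$. Since $\rho(y,w)<1$, we get $\delta=0$. The third equation of \eqref{eq:sys} then gives $S(1,p)=p$. But $S(1,p_\circ)=p_\circ$, and $\partial_pS=Y>1$ on $[p_\circ,p]$. Hence $p=p_\circ$ and $(y,w)=(y_\circ,w_\circ)$.

Any admissible pair $(y',w')$ now has $w'=w$, because $w$ is the radius of convergence of $\Phi$. Then \eqref{eq:pmin} forces $y'=y$. So the model is critical by Theorem~\ref{thm:crit}. Since $\rho(y,w)<1$, equation \eqref{eq:perron} shows that $v'$ is bounded as $x\uparrow1$. By \eqref{eq:Hprime}, so is $H''$.
\end{proof}

\subsection{Other capacities}

For the flux, a vertex with no parking spot behaves like a vertex with one spot and one extra car. Theorem~\ref{thm:main} therefore covers random capacities in $\{0,1\}$, possibly correlated with the degree and the arrivals. Larger capacities lead to catalytic equations of higher order, as in \cite{CoCu}, and our method does not cover them.

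\end{document}
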